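\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\un}{\mathbf{1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[Quasi-stationary distributions of arbitrary finite chains]{Stochastic Approximation of Quasi-Stationary Distributions for Arbitrary Finite Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algorithm of Aldous, Flannery and Palacios, in which an absorbed Markov chain is restarted from its own weighted occupation measure, for an arbitrary chain on a finite set. The chain may be reducible and its classes may have equal Perron values, so that there may be a continuum of quasi-stationary distributions. Under a mild regularity condition on the steps, the occupation measure converges almost surely to a random quasi-stationary distribution. Without regularity, it may almost surely diverge. We determine the support of the law of the limit, for which there are three regimes. We also give rates of convergence, and show that the bound of Bena\"im and Cloez for irreducible chains is always an equality.
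\end{abstract}

\maketitle

{\footnotesize \textbf{AMS Mathematics Subject Classification:} 60J10, 62L20, 60F15; secondary 15B48, 65C20.}

{\footnotesize \textbf{Keywords:} Quasi-stationary distributions - reducible chains - reinforced processes - selection principle - time-dependent urns.}

\tableofcontents

\section{Introduction}

Take a Markov chain on $F^*\cup\{0\}$, where $F^*$ has $d<\infty$ elements and $0$ is an absorbing state that can be reached from every point. It is described by a sub-stochastic matrix $P=(P_{i,j})_{i,j\in F^*}$, and we put $P_{i,0}=1-\sum_{j\in F^*}P_{i,j}$. No other assumption is made on $P$. Let $\Delta$ be the simplex of probability measures on $F^*$. A \emph{quasi-stationary distribution} (QSD) is an element of $\Delta$ which is a left eigenvector of $P$. We allow the eigenvalue $0$, which only occurs when $P$ has a zero row.

To compute such a measure, Aldous, Flannery and Palacios \cite{AFP} proposed to restart the chain, each time it is absorbed, from a point of its own past. With steps $\gamma_n\in(0,1)$, this gives a process $(X_n,x_n)$ in $F^*\times\Delta$ such that
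\begin{equation}\label{eq:algo}
\begin{aligned}
\p(X_{n+1}=j\mid X_0,\dots,X_n)&=P_{X_n,j}+P_{X_n,0}\,x_n(j),\\
x_{n+1}&=(1-\gamma_{n+1})x_n+\gamma_{n+1}\delta_{X_{n+1}}.
\end{aligned}
\end{equation}
Equivalently, $W_nx_n=x_0+\sum_{k=1}^n\gamma_kW_k\delta_{X_k}$, where $W_n=\prod_{k=1}^n(1-\gamma_k)^{-1}$. The original scheme is $\gamma_n=1/(n+1)$.

For irreducible $P$, Bena\"im and Cloez \cite[Theorem 1.2]{BC} proved that $x_n$ tends almost surely to the unique QSD, and gave an upper bound on the error. A central limit theorem is also proved there and in \cite{BGZ}. The convergence was later extended to more general state spaces, under conditions that single out one QSD \cite{BCP,MV,BCV}. The reducible case is different. An example with two classes in \cite{BCP} shows that the limit may be random, and Tough \cite{T} states as an open problem to determine which QSDs, if any, are obtained on a finite reducible space.

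The closest work to ours is that of Bena\"im, Berah and Germain \cite{BBG}. They solve this problem under a generic hypothesis of distinct Perron values, which amounts to assuming that there are finitely many QSDs. Then $x_n$ converges almost surely. Its limit is the QSD with the largest eigenvalue if $\sum 1/W_n=\infty$, and every QSD has positive probability otherwise.

Here we remove this hypothesis, which can fail as soon as the chain has symmetries or repeated parts. The QSDs then form simplices of equilibria for the mean dynamics, along which the noise meets no restoring force, and the ODE method cannot tell whether $x_n$ converges. We show that it does for all the usual steps, but not for all the steps allowed in \cite{BC,BBG}. We also identify the possible limits and obtain rates.

For $\gamma_n=1/(n+1)$, the algorithm observed at its restart times is a generalized P\'olya urn \cite{AFP}. In that setting, random limits and logarithmic corrections are familiar from reducible branching processes and urns \cite{KS,DM,Z,J}. The part played below by $\sum\gamma_n^2$ was discovered by Pemantle \cite{P90a} for the two-colour time-dependent urn, which is the case $d=2$, $P=0$; see also \cite{Sid}.

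\medskip
\textbf{Outline:} our results are stated in the next subsection. Section \ref{sect:tools} studies the mean flow and the excursions of the process. The theorems are proved in Section \ref{sect:proofs}, and Section \ref{sect:div} contains the two counterexamples.

\subsection{Main results}

We write $\|\cdot\|$ for the $l^1$-norm and $x(\varphi)=\sum_ix(i)\varphi(i)$. Let $A=(I-P)^{-1}=\sum_kP^k$. We say that $i$ \emph{leads to} $j$ if $A_{i,j}>0$. A set is \emph{closed} if it leads to no state outside itself. The pair $(X_0,x_0)$ is deterministic, with $x_0(X_0)>0$. After discarding useless states, we assume that every state can be reached from the support of $x_0$.

For $S\subset F^*$, let $\lambda(S)$ be the spectral radius of the restriction $P_S$ of $P$ to $S$. For a communicating class, this is its \emph{Perron value}. Suppose that a class $B$ leads to no other class with Perron value $\ge\lambda(B)$. By the Frobenius--Victory theorem \cite{S86}, there is a unique QSD $\nu_B$ with eigenvalue $\lambda(B)$ whose support is the set of states to which $B$ leads. Moreover, the QSDs with a given eigenvalue form a simplex whose vertices are the $\nu_B$ with this eigenvalue. We call the $\nu_B$ the \emph{extreme} QSDs. For a nonempty closed set $S$, put
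$$
\Sigma(S)=\{\nu\in\Delta\mid \nu(S)=1,\ \nu P=\lambda(S)\nu\},\qquad
R(S)=1-(1-\lambda(S))\max_\mu\re\frac1{1-\mu},
$$
where $\mu$ ranges over the eigenvalues of $P_S$ other than $\lambda(S)$, and $\max\emptyset=0$. Then $0<R(S)\le1$.

As in \cite{BC}, we set $\tau_n=\sum_{k\le n}\gamma_k$ and $l(\gamma)=\limsup\ln(\gamma_n)/\tau_n$, and our standing assumption is
\begin{equation}\tag{G0}\label{G0}
(\gamma_n)\text{ is non-increasing},\qquad\sum_n\gamma_n=\infty,\qquad\gamma_n\ln n\to0.
\end{equation}
With $\kappa_n=1/\gamma_{n+1}-1/\gamma_n$, we shall also use the two conditions
\begin{gather}
\liminf_n\kappa_n>0,\tag{G1}\label{G1}\\
\sup_n\ \gamma_nW_n\sum_{k\ge n}W_k^{-1}<\infty.\tag{G2}\label{G2}
\end{gather}

\begin{Rq}[Usual steps]\label{rq:steps}
Condition \eqref{G1} implies $l(\gamma)<0$ and $\gamma_n=O(1/n)$. Condition \eqref{G2} holds if $\limsup\kappa_n<1$, because
\begin{equation}\label{eq:kappa}
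\frac1{\gamma_nW_n}-\frac1{\gamma_{n+1}W_{n+1}}=\frac{1-\kappa_n}{W_n}.
\end{equation}
So one of the two holds whenever $\kappa_n$ has a limit in $[0,\infty]$. This covers all the steps $cn^{-\alpha}(\ln n)^{-\beta}$ that satisfy \eqref{G0}, and all polynomial weights.
\end{Rq}

Let $S_\infty$ be the random set of states that $(X_n)$ visits infinitely often.

\begin{theo}[Convergence for every finite chain]\label{th:cv}
Assume \eqref{G0}. Almost surely, $S_\infty$ is closed, $S_\infty=F^*$ if $\sum1/W_n=\infty$, and
$$\dist(x_n,\Sigma(S_\infty))\to0.$$
If in addition $l(\gamma)<0$ or \eqref{G2} holds, then $x_n$ converges almost surely to a random QSD $x_\infty\in\Sigma(S_\infty)$.
\end{theo}

When there are finitely many QSDs, each $\Sigma(S)$ is a single point, and the first part gives back the almost sure statements of \cite{BBG}.

\begin{theo}[Rates of convergence]\label{th:rate}
Assume \eqref{G0} and $l(\gamma)<0$. Almost surely, one of the following holds:
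\begin{enumerate}[a)]
\item $\displaystyle\limsup_{n\to\infty}\frac1{\tau_n}\ln\|x_n-x_\infty\|\le\max\Big(-R(S_\infty),\frac{l(\gamma)}2\Big)$;
\item $\tau_n(x_n-x_\infty)$ converges to a nonzero vector.
\end{enumerate}
For b) it is necessary, and under \eqref{G1} sufficient, that $S_\infty$ contain two distinct classes with Perron value $\lambda(S_\infty)$, one leading to the other.

If $P$ is irreducible and $d\ge2$, then a) holds almost surely with equality.
\end{theo}

For irreducible $P$, inequality a) is the bound of \cite[Theorem 1.2]{BC}, which is thus exact for every admissible step sequence. For the original scheme, b) means that the error is of order $1/\ln n$.

Let $\Sigma^*$ be the closure of the set of limits $\lim_{t\to\infty}xe^{tP}/\|xe^{tP}\|$, where $x\in\Delta$ has full support. These limits are the quasi-limiting distributions of the chain run in continuous time from such an $x$. The set $\Sigma^*$ is a polytope in $\Sigma(F^*)$, which need not be a face.

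\begin{theo}[Selection of the limit]\label{th:sel}
Assume \eqref{G0}, and \eqref{G1} or \eqref{G2}. The topological support of the law of $x_\infty$ is
\begin{enumerate}[i)]
\item $\Sigma^*$, if $\sum1/W_n=\infty$;
\item the set of all QSDs, if $\sum1/W_n<\infty$ and $\sum\gamma_n^2<\infty$;
\item the finite set of extreme QSDs, if $\sum\gamma_n^2=\infty$.
\end{enumerate}
\end{theo}

For $\gamma_n=cn^{-\alpha}$, we are in case i) if $\alpha=1$ and $c\le1$, in case iii) if $0<\alpha\le1/2$, and in case ii) for the other admissible values. Cases ii) and iii) cannot be told apart when there are finitely many QSDs.

It is natural to hope that \eqref{G0} alone implies convergence. This is false, and the last condition in \eqref{G0} is needed too.

\begin{prop}[Two cases of divergence]\label{pr:div}
\begin{enumerate}[i)]
\item There are a chain with $d=3$ and steps satisfying \eqref{G0} for which $(x_n)$ almost surely diverges.
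\item Let $P$ be irreducible with $d\ge2$, and let $(\gamma_n)$ be non-increasing with $\limsup\gamma_n\ln n>0$. Then almost surely $x_n$ does not tend to the QSD.
\end{enumerate}
\end{prop}

We do not characterize the steps that give convergence for every $P$. Nor do we claim equality in Theorem \ref{th:rate} a) for reducible chains.

\section{Study of the flow and of the excursions}\label{sect:tools}

We first describe the mean flow, then cut the trajectory into excursions, and finally show that the process cannot linger near the repelling face of $\Delta$. From now on \eqref{G0} is assumed, and
$$\lambda=\lambda(F^*),\qquad a=(1-\lambda)^{-1},\qquad\Sigma=\Sigma(F^*),\qquad R=R(F^*).$$

\subsection{Analysis of the flow}

The classes $B_1,\dots,B_q$ with Perron value $\lambda$ are called \emph{basic}. A basic class is \emph{initial} if no other basic class leads to it, and \emph{final} if it leads to no other. Let $U_\alpha$ be the set of states leading to $B_\alpha$. Its complement is closed.

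We use the preferred basis theorem \cite{HS,S86}: \emph{the generalized right eigenspace of $P$ for $\lambda$ has a basis $h_1,\dots,h_q$ of nonnegative functions such that $h_\alpha$ has support $U_\alpha$, and the matrix $H$ with columns $h_\alpha$ satisfies
$$PH=H(\lambda I+N),$$
where $N_{\alpha,\beta}>0$ if $\alpha\ne\beta$ and $B_\alpha$ leads to $B_\beta$, and $N_{\alpha,\beta}=0$ otherwise.}

Let $p\ge0$ be the largest integer with $N^p\ne0$, and let $h=\sum_\alpha h_\alpha$. We have $Ph\ge\lambda h$, and $Ph_\alpha=\lambda h_\alpha$ if $B_\alpha$ is initial. Only the rows of initial classes can be nonzero in $N^p$.

Write the spectral projection for $\lambda$ as $HH^\dagger$, with $H^\dagger H=I$. The vertices of $\Sigma$ are the $\nu_{B_\alpha}$ with $B_\alpha$ final. Such a vertex vanishes on $h_\beta$ for $\beta\ne\alpha$, so it is a positive multiple of row $\alpha$ of $H^\dagger$. For $x\in\Delta$ with $xHN^p\neq0$, put
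$$\Lambda(x)=\frac{xHN^pH^\dagger}{\|xHN^pH^\dagger\|}\in\Sigma.$$
Since $e^{-\lambda t}xe^{tP}=xHe^{tN}H^\dagger+o(1)$, the set $\Sigma^*$ is the closure of $\{\Lambda(x)\mid x>0\}$.

As in \cite{BC}, the mean dynamics is, up to a time change,
$$\Phi_t(x)=\frac{xe^{tA}}{\|xe^{tA}\|},\qquad\text{the flow of}\quad\dot x=xA-x(A\un)\,x .$$
We have $AH=H(aI+\tilde N)$ with $\tilde N=\sum_{j\ge1}a^{j+1}N^j$. This matrix has the same positive entries as $N$, and $\tilde N^p=a^{2p}N^p$. The eigenvalues of $A$ other than $a$ have real part at most $a(1-R)$.

\begin{lem}[Attraction by $\Sigma$]\label{lem:flow}
Let $\varepsilon>0$. Uniformly over $\{x\in\Delta\mid x(h)\ge\varepsilon\}$, the quantity $\Phi_t(x)(h)$ is bounded away from $0$ for $t\ge0$, and $\dist(\Phi_t(x),\Sigma)\to0$.
\end{lem}

\begin{proof}
We have $e^{-at}xe^{tA}=y(t)H^\dagger+O(e^{-ct})$ for some $c>0$, where $y(t)=xHe^{t\tilde N}$. The coordinates of $y$ are polynomials of degree at most $p$ with nonnegative coefficients. Hence $\|y(t)\|\ge x(h)\ge\varepsilon$. As $\Phi_t(x)(h)=\|y(t)\|/\|e^{-at}xe^{tA}\|$, the first claim follows.

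Also $y(t)\tilde N=y'(t)\le py(t)/t$. So the non-final classes carry a fraction $O(1/t)$ of $y(t)$, which gives the second claim.
\end{proof}

\subsection{Links between the excursions and $\Phi$}

We record at each step whether the move is made with $P$ or by a restart. Let $T_0<T_1<\cdots$ be the times $n$ at which $X_{n+1}$ is drawn from $x_n$. Let $\p_k$ and $\E_k$ denote conditioning on the history up to time $T_k$. Set
$$z_k=x_{T_k},\qquad\eta_k=W_{T_k}z_k,\qquad g_k=\gamma_{T_k+1},\qquad L_k=T_{k+1}-T_k .$$
Under $\p_k$, the excursion $(X_{T_k+1},\dots,X_{T_{k+1}})$ is a path of the absorbed chain with initial law $z_k$. This time scale is the one used in \cite{AFP,BGZ}.

Fix $\lambda_*\in(\lambda,1)$. Then $\|P^j\|\le C\lambda_*^j$ and $\p_k(L_k>j)\le C\lambda_*^j$. So almost surely $k\le T_k=O(k)$ and $L_k=O(\ln k)$. By monotonicity, the series $\sum g_k$, $\sum g_k^2$ and $\sum1/W_{T_k}$ converge exactly when $\sum\gamma_n$, $\sum\gamma_n^2$ and $\sum1/W_n$ do. Since $g_k\le\gamma_{k+1}$, we also have
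\begin{equation}\label{eq:interp}
\max_{T_k\le n\le T_{k+1}}\|x_n-z_k\|\le2g_kL_k\to0\quad\text{a.s.}
\end{equation}

We only consider indices $k\ge k_0$, where $k_0$ is so large that all $g_k$ are small. Sums and products over $j<k$ start at $k_0$. We write $s_k=1+\sum_{j<k}g_j$ and $\nabla r_k=r_{k+1}-r_k$. The constants $c,C>0$ are deterministic and may change from line to line. The implied constants in almost sure asymptotics may be random.

We use freely the convergence theorems for local martingales, and L\'evy's 0--1 law $\p_k(E)\to\un_E$. The latter implies that, for decreasing events $E_k$, we have $\p_k(E_k)\to0$ almost surely outside $\bigcap E_k$.

The contribution of the $k$-th excursion is
$$\xi_k=\sum_{j<L_k}u_{k,j}\,\delta_{X_{T_k+1+j}},\qquad u_{k,j}=\gamma_{T_k+1+j}\frac{W_{T_k+1+j}}{W_{T_k}}\in\big[\gamma_{T_k+1+j},\,g_k(1-g_k)^{-j-1}\big].$$
Indeed $\eta_{k+1}=\eta_k+W_{T_k}\xi_k$ and $z_{k+1}=(z_k+\xi_k)/(1+\|\xi_k\|)$. The key point is that the mean of $\xi_k$ is \emph{exactly} given by a function of $P$:
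$$\E_k\xi_k=z_kf_k(P),\qquad f_k(t)=\sum_{j\ge0}u_{k,j}t^j .$$
Put $\Pi_k(t)=\prod_{j<k}(1+f_j(t))$. Then $\eta_k\Pi_k(P)^{-1}$ is a martingale, analogous to the product martingales of urn theory (see e.g.\ \cite{DM}). Likewise,
\begin{equation}\label{eq:super}
\eta_k(\psi)/\Pi_k(t)\ \text{ is a supermartingale if }\psi\ge0,\ P\psi\le t\psi\text{ and }0\le t\le\lambda_* .
\end{equation}

Let $v_k=\sum_j\lambda_*^j(g_k-\gamma_{T_k+1+j})$. Since $\sum_{n\ge m}(\gamma_n-\gamma_{n+j})\le j\gamma_m$, we have
\begin{equation}\label{eq:f}
\sum_{j\ge k}v_j\le Cg_k,\qquad\|f_k(P)-g_kA\|+\sup_{|t|\le\lambda_*}\Big|f_k(t)-\frac{g_k}{1-t}\Big|\le C(g_k^2+v_k).
\end{equation}
Next, $\|\xi_k\|\le g_kL_k(1-g_k)^{-L_k}$, which tends to $0$ almost surely. An excursion that starts outside $U_\alpha$ never enters it. Hence
\begin{equation}\label{eq:mom}
\E_k\|\xi_k\|^4\le Cg_k^4,\qquad\E_k\big[\xi_k(h_\alpha)\|\xi_k\|\big]\le Cg_k^2\,z_k(h_\alpha).
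\end{equation}
Call an excursion \emph{short} if $L_k\le d$. Whatever its starting point, an excursion is short with probability at least $c$, and then $\|\xi_k\|\le Cg_k$. The starting point always has weight at least $g_k$ in $\xi_k$.

Finally, if $r_k=z_k(\varphi)/z_k(\psi)$ with $\psi\ge0$, then
\begin{equation}\label{eq:ratio}
\nabla r_k=\frac{\xi_k(\varphi-r_k\psi)}{z_k(\psi)+\xi_k(\psi)}
=\frac{\xi_k(\varphi-r_k\psi)}{z_k(\psi)}-\frac{\xi_k(\varphi-r_k\psi)\,\xi_k(\psi)}{z_k(\psi)\,(z_k(\psi)+\xi_k(\psi))}.
\end{equation}

\begin{lem}[Restriction to a closed set]\label{lem:restr}
Let $S$ be closed. Condition on a history up to $T_k$ with $z_k(S)>0$, and put $b=\eta_k(F^*\setminus S)$. Let $(\tilde X_n,\tilde x_n)$ be the algorithm for $P_S$ with steps $\tilde\gamma_n=\gamma_n/(1-b/W_n)$, which begins at time $T_k$ with a restart from $z_k(\cdot\mid S)$.

The two algorithms can be coupled so that $X_n=\tilde X_n$ and $\|x_n-\tilde x_n\|\le2b/W_n$ for $n>T_k$, until $X$ is first restarted outside $S$. Given $\tilde X$, this never happens with probability at least $\prod_{n\ge T_k}(1-b/W_n)$. The change of steps preserves \eqref{G0}, \eqref{G1}, \eqref{G2} and $l(\gamma)$, and $\tilde\tau_n\sim\tau_n$.
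\end{lem}

\begin{proof}
As long as $X$ stays in $S$, the restriction of $W_nx_n$ to $S$ is $(W_n-b)\tilde x_n$. At a restart time $n$, toss an independent coin, and let $X$ follow $\tilde X$ with probability $1-b/W_n$. This gives the coupling.

The steps $\tilde\gamma_n$ are non-increasing and equivalent to $\gamma_n$, and $\tilde W_n$ is proportional to $W_n-b$. By \eqref{eq:kappa}, $\tilde\kappa_n=\kappa_n(1-b/W_n)+b/W_n$. The last assertion follows.
\end{proof}

By the conditional Borel--Cantelli lemma, $S_\infty$ is almost surely closed. On $\{S_\infty=S\}$, the coupling started at a large enough $k$ never fails. Moreover $1/W_n=e^{-(1+o(1))\tau_n}$ and $R(S)\le1$. So \emph{it is enough to prove the convergence statements and rates of Theorems \ref{th:cv} and \ref{th:rate} on the event}
$$\Omega_*=\{S_\infty=F^*\},$$
for every matrix and every initial measure.

\begin{lem}[Capture by $\Sigma$]\label{lem:capt}
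For every $\varepsilon>0$ there are $c(\varepsilon)>0$ and a deterministic sequence $\epsilon_k\to0$ such that, on $\{z_k(h)\ge\varepsilon\}$,
$$\p_k\Big(\inf_{j\ge k}z_j(h)\ge c(\varepsilon)\ \text{ and }\ \dist(z_j,\Sigma)\to0\Big)\ge1-\epsilon_k .$$
\end{lem}

\begin{proof}
This is the pseudo-trajectory argument of \cite{B99}. By \eqref{eq:f} and \eqref{eq:mom},
$$\E_j\nabla z_j=g_j\big(z_jA-z_j(A\un)z_j\big)+O(g_j^2+v_j).$$
As $\|\nabla z_j\|\le2g_jL_j$, each coordinate $e_j$ of $\nabla z_j-\E_j\nabla z_j$ satisfies $\E_je^{te_j}\le e^{Ct^2g_j^2}$ for $|t|g_j\le c$.

Fix $t_0,\delta>0$. Over a window of indices that starts at $i$ and has $s$-length at most $t_0$, we have $\sum g_j^2\le t_0g_i$ and $\sum v_j\le Cg_i$. Apply the exponential maximal inequality with $t$ a small multiple of $1/g_i$, and then Gronwall's lemma. For large $i$ we get
\begin{equation}\label{eq:shadow}
\|z_j-\Phi_{s_j-s_i}(z_i)\|\le\delta\quad\text{whenever }0\le s_j-s_i\le t_0,
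\end{equation}
with $\p_i$-probability at least $1-2de^{-c/\gamma_{i+1}}$, where $c=c(t_0,\delta)$. By \eqref{G0}, these error terms are summable. So \eqref{eq:shadow} holds for all $i\ge k$ with $\p_k$-probability at least $1-\epsilon_k$, and it holds almost surely for all large $i$.

We may assume that $2\varepsilon\le\min_{x\in\Sigma}x(h)$. By Lemma \ref{lem:flow}, we can choose $t_0$ and $\delta$ with the following property. If $z_i(h)\ge\varepsilon$ and \eqref{eq:shadow} holds, then $z_j(h)\ge c(\varepsilon)$ throughout the window, and $z_j(h)\ge\varepsilon$ at its last index. By induction, $\inf_{j\ge k}z_j(h)\ge c(\varepsilon)$. Lemma \ref{lem:flow} and \eqref{eq:shadow}, now with arbitrary $t_0$ and $\delta$, give $\dist(z_j,\Sigma)\to0$.
\end{proof}

\subsection{Escape from the boundary}

The next lemma is used twice. It relies on the reciprocal of a small mass, in the spirit of the analysis of the two-armed bandit in \cite{LPT}.

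\begin{lem}[Escape]\label{lem:esc}
Let $B_\alpha$ be initial and let $\psi$ be a positive function. Let $\delta\ge0$ be such that $g_ke^{\delta s_k}$ is non-increasing. Almost surely on
$$\Omega_*\cap\Big\{\limsup_k\frac{z_k(A\psi)}{z_k(\psi)}<a+\delta\Big\},$$
the sequence $e^{\delta s_k}z_k(h_\alpha)$ does not tend to $0$.
\end{lem}

\begin{proof}
Fix a rational $\varepsilon>0$ and a large $k$. Let $\sigma$ be the first $j\ge k$ such that $z_j(A\psi)>(a+\delta-2\varepsilon)z_j(\psi)$, and let
$$r_j=e^{\delta(s_j-s_k)}z_j(h_\alpha)/z_j(\psi).$$
For $k\le j<\sigma$, the estimates \eqref{eq:f}--\eqref{eq:ratio} give
$$\E_j\nabla r_j\ge(\varepsilon g_j-Cv_j)r_j,\qquad\E_j(\nabla r_j)^2\le Ce^{\delta(s_j-s_k)}g_j^2r_j\le Cg_kg_jr_j .$$
Put $\omega_j=g_k+br_j$ with $b>0$. We have
$$\frac1{\omega_{j+1}}=\frac1{\omega_j}-\frac{b\nabla r_j}{\omega_j^2}+\frac{b^2(\nabla r_j)^2}{\omega_j^2\,\omega_{j+1}}\qquad\text{and}\qquad\omega_{j+1}\ge g_k .$$
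With $b=\varepsilon/C$, it follows that $\E_j[1/\omega_{j+1}]\le(1+Cv_j)/\omega_j$. By \eqref{eq:f} and Fatou's lemma,
$$\p_k(\sigma=\infty,\ r_j\to0)\le e^{Cg_k}\frac{g_k}{g_k+br_k}.$$

On $\Omega_*$, infinitely many excursions start in $U_\alpha$. Just after each of them, for $k$ large, $z_k(h_\alpha)\ge cg_k$. So the bound above is at most $1-c$ for infinitely many $k$. Now fix $m$, and consider the event that $e^{\delta s_j}z_j(h_\alpha)\to0$ and $z_j(A\psi)\le(a+\delta-2\varepsilon)z_j(\psi)$ for all $j\ge m$. By L\'evy's law, it almost surely fails on $\Omega_*$. Take the union over $m$ and $\varepsilon$.
\end{proof}

\begin{coro}[Convergence to the simplex]\label{cor:simplex}
Almost surely on $\Omega_*$, we have $\dist(z_k,\Sigma)\to0$ and $\ln W_{T_k}\sim\tau_{T_k}\sim as_k$.
\end{coro}

\begin{proof}
We first show that $\limsup z_k(h)>0$. This is clear if $h>0$. Otherwise $S=\{h=0\}$ is closed and $\lambda(S)<\lambda$. Take $t\in(\lambda(S),\lambda)$, and let $\psi=\sum_j(P_S/t)^j\un$ on $S$ and $\psi=1$ elsewhere. Then $A\psi\le\psi/(1-t)$ on $S$. So $z_k(h)\to0$ would imply $\limsup z_k(A\psi)/z_k(\psi)<a$, which contradicts Lemma \ref{lem:esc} with $\delta=0$.

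Lemma \ref{lem:capt} and L\'evy's law now give $\dist(z_k,\Sigma)\to0$, and hence $z_k(A\un)\to a$. The increment $\tau_{T_{k+1}}-\tau_{T_k}$ has conditional mean $g_kz_k(A\un)+O(v_k)$ and conditional variance $O(g_k^2)$. The strong law for martingales ends the proof.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\begin{proof}[Proof of the first part of Theorem \ref{th:cv}]
The convergence to $\Sigma(S_\infty)$ follows from Corollary \ref{cor:simplex}, Lemma \ref{lem:restr} and \eqref{eq:interp}. Suppose that $\sum1/W_n=\infty$ and $x_0(i)>0$. Then $\sum_kz_k(i)\ge x_0(i)\sum_k1/W_{T_k}=\infty$, so $i\in S_\infty$ almost surely. Since $S_\infty$ is closed, it equals $F^*$.
\end{proof}

The second part is proved in \ref{sect:fast} when $l(\gamma)<0$, and in \ref{sect:slow} under \eqref{G2}.

\subsection{Fast steps and rates of convergence}\label{sect:fast}

\begin{proof}[Proof of the convergence for $l(\gamma)<0$, and of Theorem \ref{th:rate}]
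We work on $\Omega_*$.

\emph{Step 1: an expansion.} Fix $\ell\in(l(\gamma),0)$. By Corollary \ref{cor:simplex}, $g_k\le e^{(a\ell+o(1))s_k}$, and the same bound holds for $\sum_{j\ge k}(g_j^2+v_j)$. The matrices $D_k=e^{-s_kA}\Pi_k(P)$ are functions of $P$, and $D_{k+1}=D_k(I+O(g_k^2+v_k))$ by \eqref{eq:f}. So they converge to an invertible matrix $D_\infty$, and $\|D_k-D_\infty\|\le e^{(a\ell+o(1))s_k}$.

We have $\eta_k=m_kD_ke^{s_kA}$, where $m_k=\eta_k\Pi_k(P)^{-1}$ is a martingale. Let $\zeta$ be an eigenvalue of $A$, with spectral projection $E_\zeta$, and put $\beta=a\ell/2+a-\re\zeta$. Then
$$\E_k\|\nabla m_kE_\zeta\|^2\le Cg_k^2W_{T_k}^2\|\Pi_{k+1}(P)^{-1}E_\zeta\|^2\le g_ke^{(2\beta+o(1))s_k}.$$
Hence $\sum_ke^{-\beta's_k}\nabla m_kE_\zeta$ converges for every $\beta'>\beta$. Abel summation gives two cases. If $\beta\ge0$, then $\|m_kE_\zeta\|\le e^{(\beta+o(1))s_k}$. If $\beta<0$, then $m_kE_\zeta$ converges, and it is within $e^{(\beta+o(1))s_k}$ of its limit.

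The eigenvalue $\zeta=a$ is in the second case. Put
$$\chi=\lim_km_kD_kE_a,\qquad Q(s)=\chi e^{s(A-aI)},\qquad c_k=e^{as_k}/W_{T_k}=e^{o(s_k)}.$$
All other eigenvalues have $\re\zeta\le a(1-R)$. Summing over $\zeta$, we obtain
\begin{equation}\label{eq:exp}
\|z_k-c_kQ(s_k)\|\le\exp\big((a\max(-R,\ell/2)+o(1))\,s_k\big).
\end{equation}

\emph{Step 2: the two alternatives.} Since $\|z_k\|=1$, we have $\chi\ne0$, and $Q$ is a polynomial of some degree $J\le p$. By \eqref{eq:exp}, $z_k$ converges to a positive multiple $x_\infty$ of $\chi(A-aI)^J$. Moreover, \eqref{eq:exp} remains true with $c_k$ replaced by the inverse of the total mass $Q(s_k)(\un)$. It also remains true with $z_k$ replaced by $x_n$, for $T_k\le n\le T_{k+1}$. Indeed $(k-k_0)g_k\le s_k$, so that $g_kL_k=O(\sqrt{g_ks_k})$ in \eqref{eq:interp}.

If $J=0$, we obtain a) by letting $\ell\downarrow l(\gamma)$. If $J\ge1$, then $Q(s)$ is proportional to $x_\infty+Jx'/s+O(s^{-2})$, where $x'(A-aI)=x_\infty$. Hence
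$$\tau_n(x_n-x_\infty)\to aJ\,\big(x'-x'(\un)x_\infty\big).$$
This vector is not zero, because its image under $A-aI$ is $aJx_\infty$. So b) holds. This case requires $p\ge1$, which is the condition in the statement.

\emph{Step 3: the case \eqref{G1}.} For small $\delta>0$ and large $k$, we have
\begin{equation}\label{eq:decay}
g_{k+1}\le\gamma_{T_k+2}\le g_ke^{-2\delta g_k}.
\end{equation}
Let $B_\alpha$ be initial. Then $\chi(h_\alpha)=\lim e^{-as_k}\eta_k(h_\alpha)\ge0$. If this limit were $0$, then \eqref{eq:exp} would give $e^{\delta s_k}z_k(h_\alpha)\to0$ for small $\delta$. Lemma \ref{lem:esc} with $\psi=\un$ excludes this. So $\chi(h_\alpha)>0$ for every initial class, and $\chi(A-aI)^p=a^{2p}\chi HN^pH^\dagger\ne0$. Therefore, under \eqref{G1},
\begin{equation}\label{eq:Lambda}
J=p\qquad\text{and}\qquad x_\infty=\lim_k\Lambda(z_k)\quad\text{a.s. on }\Omega_* .
\end{equation}

\emph{Step 4: equality for irreducible $P$.} Here $\p(\Omega_*)=1$, $J=0$, and $x_\infty=\nu$ is the unique QSD. We use an anti-concentration argument of the kind introduced in \cite{P90b}.

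Let $\mu$ attain the maximum in the definition of $R$, and let $\varphi\ne0$ be a complex function with $P\varphi=\mu\varphi$. Then $\nu(\varphi)=0$, so $\varphi$ is not constant. Consider the martingale $M_k=\eta_k(\varphi)/\Pi_k(\mu)$. We have
$$|M_k|=\varrho_kW_{T_k}^R|z_k(\varphi)|,\qquad\text{where }\varrho_k=W_{T_k}^{1-R}/|\Pi_k(\mu)|.$$
The sequence $\varrho_k$ has a positive limit, because $c_k$ does and $D_k\to D_\infty$.

Given that the excursion starts at $i$, the mean of $\xi_k(\varphi)$ is $f_k(\mu)\varphi(i)$. We claim that $|f_k(\mu)|\ge cg_k$. Indeed $f_k(\mu)=\sum_j\gamma_{T_k+1+j}\mu^j+O(g_k^2)$, and
$$\Big|(1-\mu)\sum_{j\ge0}\gamma_{T_k+1+j}\mu^j\Big|=\Big|g_k-\sum_{j\ge1}(\gamma_{T_k+j}-\gamma_{T_k+1+j})\mu^j\Big|\ge(1-|\mu|)g_k .$$
So, whenever $z_k\ge\nu/2$,
$$\E_k|\nabla M_k|^2\ge c(\varrho_kg_kW_{T_k}^R)^2,\qquad\E_k|\nabla M_k|^4\le C(\varrho_kg_kW_{T_k}^R)^4 .$$

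Fix $k$. Let $\sigma$ be the first $j\ge k$ at which $z_j\ge\nu/2$ fails or $\varrho_j/\varrho_k\notin[1/2,2]$. By L\'evy's law, $\p_k(\sigma<\infty)\to0$ almost surely. For $n>T_k$, put
$$k(n)=\min\{j\mid T_j\ge n\},\qquad b_n=\varrho_k^2\sum_{T_k<i\le n}\gamma_i^2W_i^{2R},\qquad Y=M_{k(n)\wedge\sigma}-M_k .$$
The Burkholder--Rosenthal inequality gives $\E_k|Y|^4\le Cb_n^2$. Since $\E_j\sum_{T_j<i\le T_{j+1}}\gamma_i^2W_i^{2R}\le Cg_j^2W_{T_j}^{2R}$, we also have $\E_k|Y|^2\ge cb_n\p_k(\sigma=\infty)$. Apply the Paley--Zygmund inequality to $|M_k+Y|^2$. For large $k$ and all $n>T_k$, we get
$$\p_k\big(|M_{k(n)}|^2\ge cb_n\big)\ge c .$$

Keeping only the terms with $\tau_i\ge\tau_n-1$ shows that $b_n\ge c\varrho_k^2\gamma_nW_n^{2R}$ for large $n$. Also $b_n$ is increasing, and $W_{T_{k(n)}}/W_n\to1$. Let $n$ run through a deterministic sequence that realizes $l(\gamma)$. By Fatou's lemma, with $\p_k$-probability at least $c$,
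$$\limsup_n\frac{|z_{k(n)}(\varphi)|}{\max(W_n^{-R},\sqrt{\gamma_n})}>0$$
along this sequence. By L\'evy's law, this holds almost surely. Since $|z(\varphi)|\le C\|z-\nu\|$, equality holds in a).
\end{proof}

\subsection{Slow steps}\label{sect:slow}

We begin with estimates that only use \eqref{G0}. Put
$$V_k=W_{T_k}/\Pi_k(\lambda),\qquad Z_k=\eta_kH/\Pi_k(\lambda)=V_kz_kH .$$
From $f_k(P)H=Hf_k(\lambda I+N)$ and \eqref{eq:mom}, we get, for $0\le m\le p$,
\begin{gather}
\E_kZ_{k+1}=Z_k\Big(I+\sum_{i=1}^pc_{k,i}N^i\Big),\qquad0\le c_{k,i}\le Cg_k,\quad c_{k,1}\ge g_{k+1}/2,\label{eq:Zmean}\\
\E_k\|(Z_{k+1}-\E_kZ_{k+1})N^m\|^2\le Cg_k^2V_k\|Z_kN^m\|.\label{eq:Zvar}
\end{gather}
In particular $Z_kN^p$ is a nonnegative martingale, and so is $Z_k(\alpha)$ when $B_\alpha$ is initial.

Recall the Robbins--Siegmund lemma: if $Y_k,b_k\ge0$ are adapted and $\E_kY_{k+1}\le Y_k+b_k$, then $Y_k$ converges on $\{\sum b_k<\infty\}$. Apply it to $\|Z_kN^m\|/s_k^{p-m+\varepsilon}$, by descending induction on $m$. Since $\|Z_k\|=V_kz_k(h)$, we obtain, almost surely on $\Omega_*$,
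\begin{equation}\label{eq:Zup}
\|Z_kN^m\|\le s_k^{p-m+o(1)},\qquad V_k\le s_k^{p+o(1)}.
\end{equation}

For the rest of this subsection we assume \eqref{G2}. Let $\Gamma_k=\sum_{n>T_k}\gamma_n^2\in(0,\infty]$. The Cauchy--Schwarz inequality, applied to the identity $\sum_{n>T_k}\gamma_nW_{T_k}/W_{n-1}=1$, gives
\begin{equation}\label{eq:Gamma}
\Gamma_k\ge cg_k .
\end{equation}

The next lemma says that a class whose mass is comparable to the remaining noise dies out. Its proof imitates the computation of the extinction probability of Feller's diffusion by Laplace transform.

\begin{lem}[Mass of a surviving class]\label{lem:ext}
Let $B_\alpha$ be initial. Almost surely on $\Omega_*$, we have $\liminf z_k(h_\alpha)>0$ if $\sum\gamma_n^2=\infty$, and $z_k(h_\alpha)/\Gamma_k\to\infty$ otherwise.
\end{lem}

\begin{proof}
Let $\varepsilon=\frac12\min_{x\in\Sigma}x(h)$ and $r_j=z_j(h_\alpha)/z_j(h)$. Call $j$ \emph{good} if $z_j(h)\ge\varepsilon$ and $r_j\le r_*$, where $r_*$ is a small constant. Let $\mathcal X$ be the event that $U_\alpha$ is visited only finitely often. At a good index,
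\begin{equation}\label{eq:good}
\E_j\nabla r_j\le Cg_j^2r_j,\qquad\p_j(cg_j\le\nabla r_j\le Cg_j)\ge cr_j,\qquad\p_j(\mathcal X)\ge e^{-Cr_j/g_j}.
\end{equation}
The first bound follows from \eqref{eq:ratio} and \eqref{eq:mom}, since $Ph\ge\lambda h$ gives $\E_j\xi_j(h_\alpha-r_jh)\le0$. For the second, consider a short excursion that starts in $U_\alpha$. For the third, the probability that no further restart falls in $U_\alpha$ is at least
$$\prod_{n\ge T_j}\big(1-z_j(U_\alpha)W_{T_j}/W_n\big),$$
and we use $z_j(U_\alpha)\le Cr_j\le1/2$ together with \eqref{G2}.

Fix $k$ with $z_k(h)\ge\varepsilon$. Let $\theta\in(0,\theta_0]$ be determined by the history up to $T_k$, and set
$$\Theta_j=\theta-b\sum_{k\le i<j}g_i^2,\qquad\Xi_j=e^{-r_j/\Theta_j},$$
where $\theta_0$ and $b$ are small constants. Let $\sigma$ be the first $j\ge k$ which is not good or satisfies $\Theta_{j+1}<g_j$.

Let $k\le j<\sigma$ and write $\Theta=\Theta_{j+1}\in[g_j,\theta_0]$. Using \eqref{eq:good} and $e^{-u}\ge1-u+cu^2\un_{\{|u|\le C\}}$, we get
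$$\E_je^{-\nabla r_j/\Theta}\ge1+(c-C\Theta)\frac{g_j^2r_j}{\Theta^2}\ge\exp\Big(\frac{bg_j^2r_j}{\Theta^2}\Big)\ge\exp\Big(\frac{r_j}{\Theta_{j+1}}-\frac{r_j}{\Theta_j}\Big).$$
So $\Xi_{j\wedge\sigma}$ is a submartingale with values in $[0,1]$.

We now examine how it stops. If $r_\sigma>r_*$, then $\Xi_\sigma\le e^{-r_*/\theta}$. If $\sigma$ is good, then $\Theta_\sigma\le2g_\sigma$, so that $\Xi_\sigma\le\p_\sigma(\mathcal X)^c$ by \eqref{eq:good}, with $c\le1$. If $\sigma=\infty$, then $b\sum_{j\ge k}g_j^2\le\theta$. Optional stopping and Jensen's inequality yield
$$e^{-r_k/\theta}\le e^{-r_*/\theta}+\p_k(\mathcal X)^c+\p_k\Big(\inf_{j\ge k}z_j(h)<\varepsilon\Big)+\p_k\Big(b\sum_{j\ge k}g_j^2\le\theta\Big).$$
On $\Omega_*$, the second and third terms tend to $0$ by L\'evy's law and Corollary \ref{cor:simplex}.

If $\sum\gamma_n^2=\infty$, the last term vanishes, and the choice $\theta=\theta_0$ gives $\liminf r_k\ge r_*$.

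Otherwise, we have
$$\Gamma_k\le\sum_{j\ge k}g_j^2L_j\le C_1\sum_{j\ge k}g_j^2+\sum_{j\ge k}g_j^2(L_j-\E_jL_j),$$
and the last sum has conditional variance at most $Cg_k^2\Gamma_k$. Take $\theta=b\Gamma_k/(2C_1)$, which tends to $0$. By Chebyshev's inequality and \eqref{eq:Gamma}, the last term is then at most $Cg_k^2/\Gamma_k\le Cg_k$. Thus $e^{-r_k/\theta}\to0$, as required.
\end{proof}

We do not claim that the martingale $Z_k(\alpha)$ has a positive limit on $\Omega_*$. The following weaker property is enough.

\begin{lem}[Subpolynomial decay]\label{lem:slowvar}
Assume that $\sum\gamma_n^2<\infty$, and let $B_\alpha$ be initial. Put $y_k=z_k(h_\alpha)$ and $I_k=\sum_{j<k,\ y_j>0}g_j^2/y_j$. Almost surely on $\Omega_*$,
$$I_k=o(\ln s_k)\qquad\text{and}\qquad Z_k(\alpha)=s_k^{o(1)}.$$
\end{lem}

\begin{proof}
Once $y_k>0$, we have $Z_{k+1}(\alpha)=(1+e_k)Z_k(\alpha)$, where $\E_ke_k=0$, $e_k\ge-1/2$ and $\E_ke_k^2\le Cg_k^2/y_k$. As $(1+e_k)^{-1}\le1-e_k+2e_k^2$, the process $e^{-CI_k}/Z_k(\alpha)$ is from then on a positive supermartingale. Hence
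\begin{equation}\label{eq:low}
\liminf_ke^{CI_k}Z_k(\alpha)>0 .
\end{equation}
Since $Z_k(\alpha)$ is bounded, it only remains to prove that $I_k=o(\ln s_k)$.

We have $g_j^2\le\Gamma_j-\Gamma_{j+1}$, and $\Gamma_j/y_j\to0$ by Lemma \ref{lem:ext}. Comparison with $\int du/u$ gives
\begin{equation}\label{eq:log}
\sum_{j:\ \Gamma_j\ge u,\ y_j>0}g_j^2/y_j=o(\ln(1/u))\qquad\text{as }u\to0 .
\end{equation}
In particular $I_k=o(\ln(1/\Gamma_k))$. By \eqref{eq:low} and \eqref{eq:Zup}, it follows that
$$y_j=Z_j(\alpha)/V_j\ge s_j^{-p-1}\Gamma_j^{1/2}\quad\text{for large }j.$$
Now take $u=s_k^{-2p-2}$. By \eqref{eq:log}, the terms of $I_k$ with $\Gamma_j\ge u$ contribute $o(\ln s_k)$. For large $k$, the other terms contribute at most
$$s_k^{p+1}\sum_{j:\ \Gamma_j<u}\frac{\Gamma_j-\Gamma_{j+1}}{\Gamma_j^{1/2}}\le2s_k^{p+1}\sqrt u=2 .\qedhere$$
\end{proof}

\begin{lem}[Competition between two classes]\label{lem:WF}
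Let $B_\alpha\neq B_\beta$ be initial. Put $y_k=z_k(h_\alpha+h_\beta)$ and $r_k=z_k(h_\alpha)/y_k$. Almost surely on $\Omega_*$, the sequence $r_k$ converges and $\sum g_k^2r_k(1-r_k)<\infty$.
\end{lem}

\begin{proof}
We first show that the mass of $U'=U_\alpha\setminus B_\alpha$ is negligible. Suppose that this set is not empty. Its complement is closed and $\lambda(U')<\lambda$. For $t\in(\lambda(U'),\lambda)$, apply \eqref{eq:super} to $\psi=\sum_j(P/t)^j\un_{U'}$. Since $\ln\Pi_k(t)\sim s_k/(1-t)$ and $\ln W_{T_k}\sim as_k$, we get $z_k(U')=O(e^{-cs_k})$. On the other hand, $z_k(h_\alpha)\ge s_k^{-p-1}$ eventually, by Lemmas \ref{lem:ext} and \ref{lem:slowvar} and by \eqref{eq:Zup}.

The same holds for $\beta$. Moreover $y_k/g_k\to\infty$, by Lemma \ref{lem:ext} and \eqref{eq:Gamma}. So for any $K\ge1$, and for all large $k$,
\begin{equation}\label{eq:cond}
z_k(B_\alpha)\ge cr_ky_k,\qquad z_k(B_\beta)\ge c(1-r_k)y_k,\qquad y_k\ge Kg_k .
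\end{equation}

Put $\vartheta_k=g_k^2r_k(1-r_k)/y_k$. The variable $\xi_k((1-r_k)h_\alpha-r_kh_\beta)$ has conditional mean exactly $0$. So \eqref{eq:ratio} and \eqref{eq:mom} give $|\E_k\nabla r_k|\le C\vartheta_k$.

Assume \eqref{eq:cond}. A short excursion from $B_\alpha$ avoids $U_\beta$, and it increases $r_k$ by an amount between $c(1-r_k)g_k/y_k$ and $Cg_k/y_k$. Likewise, a short excursion from $B_\beta$ decreases $r_k$ by an amount between $cr_kg_k/y_k$ and $Cg_k/y_k$. Hence
$$\E_k\big[(\nabla r_k)^2\un_{\{|K\nabla r_k|\le C\}}\big]\ge c\vartheta_k,$$
with constants that do not depend on $K$. If $K$ is large enough, we obtain
$$\E_ke^{K\nabla r_k}\ge1-CK\vartheta_k+cK^2\vartheta_k\ge1+\vartheta_k .$$
Start $e^{Kr_k}$ at any index and stop it when \eqref{eq:cond} fails. It is then a bounded submartingale with conditional increments at least $\vartheta_k$. So $r_k$ converges and $\sum\vartheta_k<\infty$.
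\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cv} under \eqref{G2}]
We work on $\Omega_*$.

\emph{Suppose that $\sum\gamma_n^2=\infty$.} If $B_\alpha$ is not final, then $x(h_\alpha)=0$ for every $x\in\Sigma$. By Lemma \ref{lem:ext} and Corollary \ref{cor:simplex}, every initial class is therefore final, and so all basic classes are initial. If there were two of them, Lemma \ref{lem:ext} would give $\liminf r_k(1-r_k)>0$, which contradicts Lemma \ref{lem:WF}. We have shown that
\begin{equation}\label{eq:q1}
\p(\Omega_*)>0\ \text{ implies }\ q=1 .
\end{equation}
In that case $\Sigma$ consists of one extreme QSD, and $x_n$ converges to it.

\emph{Suppose that $\sum\gamma_n^2<\infty$.} The vector $Z_kN^p$ is a nonnegative combination of the $Z_k(\alpha)$ with $B_\alpha$ initial. By Lemma \ref{lem:WF}, the ratios of these variables converge in $[0,\infty]$. So $Z_kN^p/\|Z_kN^p\|$ has a limit $\pi$. We show by descending induction on $m$ that
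\begin{equation}\label{eq:ind}
\|Z_kN^m\|=s_k^{p-m+o(1)}\qquad\text{and}\qquad Z_kN^m/\|Z_kN^m\|\to\pi .
\end{equation}
For $m=p$, this follows from Lemma \ref{lem:slowvar}. Let $m<p$. By \eqref{eq:Zmean},
$$Z_kN^m=Z_{k_0}N^m+\sum_{j<k}c_{j,1}Z_jN^{m+1}+\sum_{j<k}\sum_{i\ge2}c_{j,i}Z_jN^{m+i}+\mathcal M_k,$$
where $\mathcal M$ is a martingale. By the induction hypothesis, the first sum has norm $s_k^{p-m+o(1)}$ and its direction tends to $\pi$. The second sum has norm at most $s_k^{p-m-1+o(1)}$.

For an initial class $B_\alpha$, we have $V_j=Z_j(\alpha)/z_j(h_\alpha)=O(1/z_j(h_\alpha))$. So \eqref{eq:Zvar}, \eqref{eq:Zup} and Lemma \ref{lem:slowvar} bound the predictable quadratic variation of $\mathcal M_k$ by $s_k^{p-m+o(1)}$. The strong law for martingales gives $\|\mathcal M_k\|\le s_k^{(p-m)/2+o(1)}$, which is negligible. This proves \eqref{eq:ind}.

Take $m=0$. Every limit point $x$ of $(z_k)$ lies in $\Sigma$, and $xH$ is proportional to $\pi$. Since $x=xHH^\dagger$, there is only one such point.
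\end{proof}

\subsection{The law of the limit}

\begin{proof}[Proof of Theorem \ref{th:sel}]
In case i), \eqref{G2} fails, so \eqref{G1} holds and $\p(\Omega_*)=1$. Then $x_\infty\in\Sigma^*$ by \eqref{eq:Lambda}. In case iii), \eqref{G1} fails, so \eqref{G2} holds and $\sum1/W_n<\infty$. Then $x_\infty$ is extreme, by \eqref{eq:q1} and Lemma \ref{lem:restr}. It remains to show that every announced point belongs to the support. We use two observations.

\emph{Steering.} With positive probability, $z_{k_1}$ has full support for some $k_1$. Given $\mu\in\Delta$, modify the algorithm by drawing all later restarts from $\mu$. Over any finite number of excursions, the modified law is absolutely continuous with respect to the original one. For the modified process, \eqref{eq:shadow} holds with the flow of $\dot x=\mu A-\mu(A\un)x$, by the same proof. This flow converges uniformly to $\mu A/\|\mu A\|$. So, for the original process and all large $k$, the measure $z_k$ lies in any given neighbourhood of $\mu A/\|\mu A\|$ with positive probability.

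\emph{Small noise.} For every $\varepsilon>0$ there is $\varepsilon'>0$ such that
\begin{equation}\label{eq:noise}
\p_k\Big(\sup_{j\ge k}\Big\|\frac{Z_jN^p}{V_k}-z_kHN^p\Big\|>\varepsilon\Big)\le\frac14+\p_k\Big(\sum_{j\ge k}g_j^2\frac{V_j}{V_k}>\varepsilon'\Big).
\end{equation}
To see this, stop the martingale $Z_jN^p/V_k$ when it has moved by more than $\varepsilon$, or just before the sum exceeds $\varepsilon'$. Then use \eqref{eq:Zvar} and Chebyshev's inequality. Note also that $\Lambda(z_j)$ is the normalization of $Z_jN^pH^\dagger$.

\emph{Case i).} Let $\mu>0$. Steer $z_k$ close to $\mu A/\|\mu A\|$, where $\Lambda$ is continuous and takes the value $\Lambda(\mu)$. Let $\delta$ be as in \eqref{eq:decay}. Choose $t>\lambda$ so close to $\lambda$ that $1+f_j(t)\le(1+f_j(\lambda))e^{\delta g_j}$ for all $j$. Apply \eqref{eq:super} to $\psi=\sum_i(P/t)^i\un$. With $\p_k$-probability at least $3/4$, we have $V_j/V_k\le Ce^{\delta(s_j-s_k)}$ for all $j\ge k$. By \eqref{eq:decay}, the sum in \eqref{eq:noise} is then at most $Cg_k$. So, by \eqref{eq:Lambda}, $x_\infty$ is arbitrarily close to $\Lambda(\mu)$ with positive probability.

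\emph{Cases ii) and iii).} Let $\nu$ be a QSD. Its support $S$ is closed. Apply Lemma \ref{lem:restr} at an index where $z_k$ has full support. As $\sum1/W_n<\infty$, the coupling succeeds with positive probability, whatever the path of $\tilde X$. We may therefore assume that $S=F^*$.

Then $\nu H>0$, which forces $\nu\in\Sigma$, and $\nu HN=0$, which forces $N=0$. Steer $z_k$ close to $\nu$, using $\mu=\nu$. By Lemma \ref{lem:capt}, with $\p_k$-probability close to one, $\inf_{j\ge k}z_j(h)\ge c$ and $x_\infty\in\Sigma$. If $\nu$ is extreme, then $\Sigma=\{\nu\}$, and this settles case iii).

In case ii), we have $V_j\le C\|Z_j\|$ on this event. The nonnegative martingale $\|Z_j\|/V_k$ stays below a constant with $\p_k$-probability at least $7/8$. The sum in \eqref{eq:noise} is then at most $C\sum_{n>k}\gamma_n^2$, which is small. Since $p=0$, the map $\Lambda$ is the identity on $\Sigma$. So $x_\infty=\lim\Lambda(z_j)$ is arbitrarily close to $\nu$ with positive probability.
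\end{proof}

\section{Two cases of divergence}\label{sect:div}

\begin{proof}[Proof of Proposition \ref{pr:div} i)]
Take $x_0=\delta_1$ and
$$P=\begin{pmatrix}1/2&1/4&1/4\\0&1/2&0\\0&0&1/2\end{pmatrix}.$$
The extreme QSDs are $\delta_2$ and $\delta_3$. Since $xe^{tP}$ is proportional to $(x(1),\,x(2)+tx(1)/4,\,x(3)+tx(1)/4)$, we have $\Sigma^*=\{(0,\frac12,\frac12)\}$.

We build the steps on successive intervals $(n_{j-1},n_j]$, with $n_0=0$. On the $j$-th interval, let $\gamma_n=c_j/n$ if $j$ is odd and $\gamma_n=c_j/\sqrt n$ if $j$ is even. Here $c_j\in(0,1/2]$ is small enough to keep the sequence non-increasing.

If the $j$-th formula were kept forever, Theorem \ref{th:sel} would apply. Then $x_n$ would converge almost surely to $(0,\frac12,\frac12)$ for odd $j$, and to $\delta_2$ or $\delta_3$ for even $j$. The law of $x_n$ only depends on $\gamma_1,\dots,\gamma_n$. So we can choose $n_j$ such that $\tau_{n_j}\ge j$ and, with probability at least $1-2^{-j}$, the measure $x_{n_j}$ is within $1/j$ of the corresponding set of limits.

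The resulting steps satisfy \eqref{G0}, since $\gamma_n\le n^{-1/2}$. By the Borel--Cantelli lemma, $(x_n)$ almost surely has at least two limit points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:div} ii)]
Let $\nu$ be the QSD, and choose $i$ with $P_{i,0}>0$. While $x_k\ge\nu/2$, the process can reach $i$ within $d$ steps and then stay there, each of these moves having probability at least some $c\in(0,1)$.

Let $n\to\infty$ along a sequence where $\gamma_n\ln n\ge\varepsilon>0$. Put $m=\lceil\varepsilon'\ln n\rceil$, where $\varepsilon'>0$ is so small that $c^{m+d}\ge n^{-1/2}$ for large $n$. Cut $[n/2,n]$ into blocks of length $m+d$. The probability that $x_k\ge\nu/2$ throughout $[n/2,n]$, and that no block contains $m$ consecutive visits to $i$, tends to $0$.

Such a run of visits multiplies $1-x_k(i)$ by at most $(1-\gamma_n)^m\le e^{-\varepsilon\varepsilon'}$. Since $\nu(i)<1$, only finitely many of these runs can occur if $x_k\to\nu$. Hence $\p(x_k\to\nu)=0$.
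\end{proof}

\end{document}
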